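\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,natbib}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}[section]
\newtheorem{algo}{Algorithm}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\TT}{\mathbb T}
\newcommand{\PT}{\mathcal P_{\mathbb T}}
\newcommand{\cE}{\mathcal E}
\newcommand{\cI}{\mathcal I}
\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}
\newcommand{\cL}{\mathcal L}
\newcommand{\cB}{\mathcal B}
\newcommand{\cN}{\mathcal N}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\conD}{\overset{D}\longrightarrow}

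\title{\bf Efficient Inference for Low-rank Completion under Unknown Sampling with Application to the Overall Treatment Effect}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We develop inference for linear functionals of a noisy low-rank $N\times T$ matrix, $N\ge T$, whose entries are observed with unknown probabilities of order $p$. The probabilities may depend on the matrix and are neither modeled nor estimated. We construct one polynomial-time estimator that is asymptotically normal, and efficient under Gaussian noise, for entries, for groups of any size, and for the mean of the whole matrix, where its rate is $(pNT)^{-1/2}$. With a fixed number of strong factors, it needs only $pT\gg\log N$ and $T\gg\log^2N$. The first condition is sharp: if $pT\ll\log N$, no estimator of the mean converges at any polynomial rate. Weak factors and a growing rank are also allowed. The main device is a bias correction of logarithmic order whose variance does not grow with the order. As an application, we obtain confidence intervals for the overall average treatment effect in panels with latent confounding.
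\end{abstract}

\section{Introduction}

Low-rank completion is a standard way to impute missing ratings and missing potential outcomes. The number reported at the end is usually an average of many entries, such as the overall average treatment effect. Inference on such an average faces two difficulties. Its standard error is far smaller than that of an entry, so very small biases matter. Moreover, in observational data the chance of seeing an entry is unknown and related to the latent factors.

We study the model
\begin{equation}\label{eq:model}
Y=M+\cE=\beta F'+\cE,
\end{equation}
where $M$ is an $N\times T$ matrix of rank $K$, $\cE$ is noise, and $y_{it}$ is seen only if $\omega_{it}=1$. The probabilities $p_{it}=\Pr(\omega_{it}=1)$ are unknown and at most $p$. Transposing if necessary, we take $N\ge T$. The target is $\ip AM=\sum_{i,t}A_{it}M_{it}$ for a given weight matrix $A$.

\citet{CKL} prove asymptotic normality for the average over a block $\cI\times\cT$ when $p_{it}=p_i$. Even with a fixed number of strong factors, their Assumption 3.4 requires
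\begin{equation}\label{eq:old}
\min\{|\cI|,|\cT|\}\,N\log^3N=o(p^3T^2).
\end{equation}
This excludes sampling rates below $N^{-1/3}$ and panels with $T\le\sqrt N$. It also excludes the mean of the whole panel at every sample size. They point out this last limitation, which arises because their remainder is at least as large as the standard error of that mean.

We show that, for a different estimator, \eqref{eq:old} can be replaced by
\begin{equation}\label{eq:new}
pT/\log N\to\infty,\qquad T/\log^2N\to\infty,
\end{equation}
whatever the size of the group and with no model for $p_{it}$. The estimator attains the efficiency bound of the Gaussian experiment in which $p_{it}$ is known. We also show that if $pT/\log N\to0$, the overall mean cannot be estimated at any polynomial rate. The problem therefore passes from no polynomial rate to full efficiency at $pT\asymp\log N$, the same order that is needed to recover a noiseless matrix \citep{CT}.

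The estimator has three stages:
\begin{enumerate}
\item Compute a pilot from a nuclear norm penalized fit and one round of least squares.
\item Write the pilot's error exactly as a linear part plus a quadratic part. Estimate the quadratic part by a polynomial in the data of degree about $\log N$.
\item Subtract this estimate from the residuals and fit the linear part by least squares.
\end{enumerate}
The second stage is the new one. Its bias is smaller than every power of $N$, and its noise averages out over rows and columns like that of a linear statistic. The first two stages use a vanishing fraction of the data, and a single run serves all targets $A$.

\subsection{Relation to the literature}

Under uniform sampling, \citet{CFMY} obtain efficient intervals for entries. \citet{XY} treat linear forms, with error terms that grow with the ratio of the $\ell_1$ norm of $A$ to its Frobenius norm. \citet{HG} reach polylogarithmic $pT$ for factors and entries in exponential family models, again under uniform sampling. For non-uniform designs, \citet{LSS} derive the efficient influence function and study functionals of bounded support. They identify entrywise amplification by the inverse information operator as an obstacle. Our proof needs no entrywise bound on that inverse.

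In econometrics, \citet{CHLZ} and \citet{CKL} allow heterogeneous observation probabilities. \citet{BN}, \citet{XP}, \citet{CY} and \citet{SW} cover patterns such as staggered adoption, and the last of these also covers selection on both factors and loadings. \citet{BBK} estimate linear functionals in staggered multilayer panels. \citet{AADS} give doubly robust inference for cross-sectional averages, using estimated propensities. To our knowledge, the following are new.
\begin{enumerate}
\item Efficient inference under unknown $p_{it}$ with no restriction on the size of the group, down to logarithmically many observations per row.
\item The rate $(pNT)^{-1/2}$ for the overall mean throughout this range, which includes very short panels, weak factors and polynomially growing rank.
\item The sharpness of the threshold $pT\asymp\log N$ for this problem.
\end{enumerate}

The correction builds on higher-order debiasing \citep{RLTV,BJW,CST}. The closest construction is that of \citet{BJNW}, who obtain moments that are orthogonal to a chosen order from rooted trees and independent copies of the data, and who develop asymptotics for grouped data. \citet{CK} expand smooth functionals around a pilot and compute the terms by dynamic programming. Neumann series with independent factors appear in \citet{ABH}, and logarithmically many batches of entries appear in \citet{Gross}. In our problem the order must diverge, and the nuisance parameters do not separate into groups, because every row is linked to every column. Our technical contribution is to control bias and variance at all orders in this setting. The lower bound uses moment matching \citep{WY}, which \citet{ZBHK} apply to unknown propensities with many strata.

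Our results do not contain those of \citet{CKL}. We assume an exact, known rank and use a random partition of the cells. They allow a sieve approximation error and arbitrary dependence within small clusters, and they use no partition.

Section~\ref{sec:model} describes the estimator and the idea behind it. Section~\ref{sec:results} states the limit theory and the lower bounds. Section~\ref{sec:treat} turns to treatment effects, and Section~\ref{sec:conc} concludes. All proofs are in the Appendix.

We write $\|\cdot\|$, $\|\cdot\|_F$, $\|\cdot\|_*$ and $\|\cdot\|_\infty$ for the operator, Frobenius, nuclear and largest-entry norms, and $\|\cdot\|_{2,\infty}$ for the largest Euclidean norm of a row. The $i$th row of $U$, as a column vector, is $U_i$. The entrywise product is $\circ$, and $1_S$ is the indicator matrix of a set $S$ of cells. For a matrix $W$ with nonnegative entries, $\|Z\|_W^2=\sum_{i,t}W_{it}Z_{it}^2$. Limits are taken as $N\to\infty$, $a\ll b$ means $a/b\to0$, and ``wpa1'' means with probability approaching one.

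\section{Model and Estimation}\label{sec:model}

We condition on all latent variables. Thus $M$ in \eqref{eq:model} is nonrandom, and the law of $\Omega=[\omega_{it}]$ may depend on $M$ in any way compatible with Assumption~\ref{as:dgp}. Let $M=U\Sigma V'$ be the compact singular value decomposition (SVD), and let $\psi$ be the smallest nonzero singular value. The tangent space at $M$ is
\[
\TT=\{Z_1V'+UZ_2':Z_1\in\mathbb R^{N\times K},\ Z_2\in\mathbb R^{T\times K}\},
\]
and $\PT$ is the orthogonal projection onto it.

Some cells may have no chance of being observed. We need a positive chance only on the \emph{anchor cells}, those with $i\in\cI_0$ or $t\in\cT_0$ for known sets $\cI_0,\cT_0$. Under overlap, all cells are anchors. Under staggered adoption, $\cI_0$ holds the never-treated units and $\cT_0$ the periods before any treatment, as in \citet{BN}.

The procedure takes as inputs $K$, the bounds $p,C_0,\mu$ of Section~\ref{sec:results}, and a slowly vanishing $\alpha>0$. Set
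\[
L=\lceil\alpha^{-1}\log N\rceil,\qquad \pi_j=\alpha(j^{-2}+L^{-1}),\quad j=1,\dots,L.
\]
Assign each of the $NT$ cells, independently of each other and of the data, to one \emph{fold}. The folds $S_{\rm nuc}$ and $S_{\rm ls}$ have probability $\alpha$ each. The fold $S_{h,j}$, for $h=1,2$ and $j\le L$, has probability $\pi_j$. The main fold $S_*$ has the remaining probability $\pi_*\ge1-8\alpha$. For a fold $S$ with probability $\pi_S$, put
\[
W_S=\Omega\circ1_S/(p\pi_S),\qquad W_*=W_{S_*}.
\]

\subsection{Nuclear norm penalized estimation and the pilot}\label{sec:pilot}

On the $N\times|\cT_0|$ block of anchor columns, compute
\begin{equation}\label{eq:nuc}
\widetilde M\in\arg\min_{\|X\|_\infty\le C_0}\ \tfrac12\|\Omega\circ1_{S_{\rm nuc}}\circ(X-Y)\|_F^2+\sqrt{pN}\,\|X\|_*.
\end{equation}
Let $\bar U\bar\Sigma\bar V'$ be its rank-$K$ truncated SVD. Project each row of $\bar U$ onto the Euclidean ball of radius $2\sqrt{\mu K/N}$, measuring distance by the norm $u\mapsto\|\bar\Sigma u\|$. Call the result $\dot U$, and set $\widetilde U=\dot U(\dot U'\dot U)^{-1/2}$. Obtain $\widetilde V$ in the same way from the transposed block of anchor rows, with the same penalty and radius $2\sqrt{\mu K/T}$.

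Next use the observed cells of $S_{\rm ls}$. Regress row $i$ of $Y$ on $\widetilde V_t$ to get $\breve\beta_i$, and regress column $t$ on $\widetilde U_i$ to get $\breve F_t$. The pilot and its SVD are
\begin{equation}\label{eq:pilot}
\breve M=\breve\beta(\widetilde U'\breve\beta)^{-1}\breve F'=\breve U\breve\Sigma\breve V'.
\end{equation}

\subsection{Estimation procedure}

Let $\Theta=\mathbb R^{N\times K}\times\mathbb R^{T\times K}$, with the Frobenius inner product. For $\theta=(\theta^\beta,\theta^F)$ and $\phi$ in $\Theta$, define
\[
J\theta=\theta^\beta\breve V'+\breve U(\theta^F)',\qquad
Q(\theta,\phi)=\theta^\beta\breve\Sigma^{-1}(\phi^F)',\qquad
\Pi\theta=(0,\breve V\breve V'\theta^F).
\]
The adjoint of $J$ is $J^*Z=(Z\breve V,Z'\breve U)$. The range $\breve\TT$ of $J$ is the tangent space at the pilot. For fixed $h$, write $W_j=W_{S_{h,j}}$ and
\begin{equation}\label{eq:ops}
\begin{gathered}
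d_j=\tfrac14J^*\big(W_j\circ(Y-\breve M)\big),\qquad
\cL_j\theta=\theta-\tfrac14J^*(W_j\circ J\theta)-\tfrac14\Pi\theta,\\
\cB_j(\theta,\phi)=-\tfrac14J^*\big(W_j\circ Q(\theta,\phi)\big).
\end{gathered}
\end{equation}

\begin{algo}[The estimator $\widehat M$]\label{alg}\ \\
\textbf{Step 1} Compute the pilot \eqref{eq:pilot}.\\
\textbf{Step 2} For each $h\in\{1,2\}$, compute $X_{j,k}\in\Theta$ for $1\le j\le k\le L$ by
\begin{equation}\label{eq:rec}
X_{j,j}=d_j,\qquad X_{j,k}=\cL_jX_{j+1,k}+\sum_{l=j+1}^{k-1}\cB_j(X_{j+1,l},X_{l+1,k})\quad(j<k),
\end{equation}
and set $\widehat\theta_h=\sum_{k=1}^LX_{1,k}$.\\
\textbf{Step 3} Set $\widehat Q=Q(\widehat\theta_1,\widehat\theta_2)$.\\
\textbf{Step 4} Let $\widehat Z$ minimize $\|Y-\breve M-\widehat Q-Z\|_{W_*}^2$ over $Z\in\breve\TT$.\\
\textbf{Step 5} Return $\widehat M=\breve M+\widehat Q+\widehat Z$.
\end{algo}

Step 2 takes $O(L^3)$ evaluations of the maps \eqref{eq:ops}, and Step 4 is a linear regression. The proofs show that all inverses exist and that $\widehat Z$ is unique wpa1. Otherwise the output may be defined arbitrarily.

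\subsection{A discussion of the main idea}

\subsubsection{The remainder that has to be estimated}

Lemma~\ref{lem:coord} gives a $\theta^\star\in\Theta$ for which, exactly,
\begin{equation}\label{eq:exact}
M=\breve M+J\theta^\star+Q^\star,\qquad Q^\star=Q(\theta^\star,\theta^\star),\qquad\Pi\theta^\star=0.
\end{equation}
Step 4 removes $J\theta^\star$ whatever the sampling probabilities are. If $w$ denotes the regression weights for the target $A$, what remains is
\begin{equation}\label{eq:decomp}
\ip A{\widehat M-M}=\ip w\cE+\ip{A-w}{\widehat Q-Q^\star}.
\end{equation}
The usual one-step estimator has $\widehat Q=0$. An entry of $Q^\star$ is a loading error times a factor error. For fixed rank and strong factors, even the best attainable errors give a product of order $(pT)^{-1/2}(pN)^{-1/2}$. This is never small relative to $(pNT)^{-1/2}$, so a product bound cannot handle the overall mean. We estimate $Q^\star$ instead.

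\subsubsection{Why is the recursion defined in this way?}

Use a bar for the expectation given the folds and the pilot. By \eqref{eq:exact}, for every $j$,
\begin{equation}\label{eq:fixed}
\theta^\star=\bar d_j+\bar\cL_j\theta^\star+\bar\cB_j(\theta^\star,\theta^\star).
\end{equation}
The coefficients of this equation depend on $p_{it}$, but the solution $\theta^\star$ does not. Substituting the equation into itself produces a series indexed by rooted trees. Each term has an unbiased estimator if its nodes use different folds.

Iterating with two independent inputs at each level would need exponentially many folds. Recursion \eqref{eq:rec} numbers the nodes depth first instead. All trees with $k$ nodes then share the folds $1,\dots,k$, and $X_{1,k}$ is their sum.

\subsubsection{The variance does not grow with the order}

Roughly, the bias and variance are controlled together by a single norm on random elements of $\Theta$. It combines the row-wise size of the mean, the Frobenius size of the mean, and the operator norm of the covariance. In this norm $\cL_j$ is a contraction, and $\cB_j$ is bounded on independent arguments. Hence $X_{1,k}$ decays geometrically in $k$. Late folds enter only terms that are already small, so they can be small too. This explains the choice of $\pi_j$.

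\section{Asymptotic Results}\label{sec:results}

\subsection{Inferential theory}

The positive constants $c_0,C_0,\mu,\sigma$ are fixed. Everything else may change with $N$.

\begin{assumption}[Low-rank matrix]\label{as:M}
$M$ has rank $K$ and $\|M\|_\infty\le C_0$. Also $\|U\|_{2,\infty}^2\le\mu K/N$, $\|V\|_{2,\infty}^2\le\mu K/T$, $\sum_{i\in\cI_0}U_iU_i'\succeq c_0I$ and $\sum_{t\in\cT_0}V_tV_t'\succeq c_0I$.
\end{assumption}

The last two conditions are automatic when all cells are anchors. There is no condition on eigengaps or on the condition number.

\begin{assumption}[Noise and sampling]\label{as:dgp}
(i) The $\varepsilon_{it}$ are independent of each other and of $\Omega$. They have mean zero, variances $\sigma_{it}^2\ge c_0$, and $\E e^{u\varepsilon_{it}}\le e^{\sigma^2u^2/2}$ for all $u$.\\
(ii) One of the following holds.
\begin{enumerate}
\item[(a)] The $\omega_{it}$ are independent, $p_{it}\le p\le1$ everywhere, and $p_{it}\ge c_0p$ on anchor cells. We write $P=[p_{it}]$.
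\item[(b)] In some ordering of the cells, each anchor cell is observed with conditional probability at least $c_0$ given the preceding indicators. The dependence is otherwise arbitrary. We write $p=1$ and $P=\Omega$.
\end{enumerate}
\end{assumption}

Case (a) covers sparse sampling with selection on the latent variables. Since probabilities zero and one are allowed, it also covers fixed patterns such as staggered adoption. Case (b) covers dense patterns with serial or cross-sectional dependence.

\begin{assumption}[Parameter size and signal strength]\label{as:size}
\[
\Lambda:=\min\Big\{\frac{p\psi^2}{K^2N\log N},\ \frac{T}{K\log^2N}\Big\}\to\infty,\qquad\alpha\to0,\qquad\alpha^8\Lambda\ge1.
\]
\end{assumption}

For strong factors, $\psi^2\asymp NT/K$, the first ratio diverges when $pT\gg K^3\log N$. For fixed $K$ the assumption then reduces to \eqref{eq:new}. In a dense square panel it allows $K\ll(N/\log N)^{1/3}$. For fixed $K$ it also allows weak factors with $\psi\gg\sqrt{N\log N/p}$. The target $A$ appears in none of the assumptions.

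Given $A\neq0$, let $G\in\TT$ be the solution of
\begin{equation}\label{eq:G}
\ip{P\circ G}Z=\ip AZ\quad\text{for all }Z\in\TT.
\end{equation}
It is unique wpa1 by Lemma~\ref{lem:reg}. Define $\cV_A=\sum_{i,t}P_{it}G_{it}^2\sigma_{it}^2$ and
\[
\fs(A)^2=\frac1T\sum_i\Big(\sum_t|A_{it}|\Big)^2+\frac1N\sum_t\Big(\sum_i|A_{it}|\Big)^2,\qquad
\tau_A=\frac{\|\PT A\|_F+\fs(A)}{\sqrt p}.
\]
For the average over $\cI\times\cT$, we have $\fs(A)^2=(T|\cI|)^{-1}+(N|\cT|)^{-1}$.

\begin{theorem}[Linear expansion]\label{thm:lin}
Suppose Assumptions~\ref{as:M}--\ref{as:size} hold. For every nonrandom sequence $A\neq0$,
\[
\ip A{\widehat M-M}=\sum_{i,t}\omega_{it}G_{it}\varepsilon_{it}+o_P(\tau_A),
\]
and $\cV_A\asymp\|\PT A\|_F^2/p$ wpa1. In particular,
\[
\frac1{NT}\sum_{i,t}(\widehat M_{it}-M_{it})=O_P\big((pNT)^{-1/2}\big).
\]
\end{theorem}

The last rate does not depend on $K$ or $\psi$. To estimate the variance, let $w=W_*\circ\widehat G$, where $\widehat G\in\breve\TT$ solves $\ip{W_*\circ\widehat G}Z=\ip AZ$ for all $Z\in\breve\TT$. Set
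\[
\widehat\cV_A=\sum_{i,t}w_{it}^2(y_{it}-\breve M_{it})^2 .
\]

\begin{theorem}[Feasible CLT]\label{thm:clt}
Suppose Assumptions~\ref{as:M}--\ref{as:size} hold and, for a constant $c_1>0$,
\begin{equation}\label{eq:nondeg}
\|\PT A\|_F\ge c_1\,\fs(A).
\end{equation}
Then $\widehat\cV_A/\cV_A\to1$ in probability, and $\widehat\cV_A^{-1/2}\ip A{\widehat M-M}\conD\cN(0,1)$.
\end{theorem}

Condition \eqref{eq:nondeg} says that the first-order variance is not degenerate. It does not restrict the size of the group. Since $\|\PT A\|_F$ is at least each of $\|AV\|_F$, $\|A'U\|_F$ and $|\ip AM|/\|M\|_F$, it holds in the following cases.
\begin{enumerate}
\item Block averages, if $\sqrt N|\cI|^{-1}\|\sum_{i\in\cI}U_i\|$ and $\sqrt T|\cT|^{-1}\|\sum_{t\in\cT}V_t\|$ are bounded away from zero. This is the nondegeneracy condition of \citet{CKL}.
\item The overall mean, if it is bounded away from zero.
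\item Every $A$ with nonnegative entries, if the column spaces of $U$ and $V$ contain the constant vectors.
\end{enumerate}

\begin{remark}
The leading term in Theorem~\ref{thm:lin} does not involve the folds, so two runs differ by $o_P(\tau_A)$. The conditional median of $\ip A{\widehat M}$ given the data is not randomized and has the same expansion. Indeed, by Markov's inequality, an event of vanishing probability has conditional probability below $1/2$ wpa1.
\end{remark}

\subsection{Semiparametric efficiency}

With Gaussian noise, knowing the sampling probabilities would not improve on the limit in Theorem~\ref{thm:clt}.

\begin{theorem}\label{thm:eff}
Suppose the assumptions of Theorem~\ref{thm:clt} hold in case (a), with $\varepsilon_{it}\sim\cN(0,\sigma^2)$. Let $\mathcal M_b$ be the set of rank-$K$ matrices $M^\circ$ with $\|M^\circ-M\|_F\le b/\sqrt p$ and $\|M^\circ-M\|_\infty\le1$. For any estimators $\widehat a$, which may use $P$ and $\sigma$, and any bounded, continuous, nondecreasing $\ell\ge0$,
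\[
\sup_{b>0}\ \liminf_{N\to\infty}\ \sup_{M^\circ\in\mathcal M_b}\E_{M^\circ}\,\ell\big(\cV_A^{-1/2}|\widehat a-\ip A{M^\circ}|\big)\ \ge\ \E\,\ell(|\cN(0,1)|).
\]
\end{theorem}

\subsection{Necessity of the logarithmic threshold}

Let $\mathcal C$ be the class of models with $M_{it}=\beta_i\in\{1,2\}$, independent standard normal noise, and independent sampling with unknown $p_{it}=p_i\in[p/2,p]$. Every member satisfies Assumptions~\ref{as:M} and \ref{as:dgp}, with $K=1$ and $\psi^2\ge NT$.

\begin{theorem}\label{thm:low}
For every $\zeta\in(0,1/2)$ there is $c_\zeta>0$ such that, if $pT\le c_\zeta\log N$, then
\[
\liminf_{N\to\infty}\ \inf_{\widehat a}\ \sup_{\mathcal C}\ \Pr\Big(\Big|\widehat a-\frac1{NT}\sum_{i,t}M_{it}\Big|\ge N^{-\zeta}\Big)\ge\frac12 .
\]
\end{theorem}

Hence, when $T\gg\log^2N$, the sampling requirement in \eqref{eq:new} has the right order. The obstacle is that the probabilities are unknown. If they were known, $(NT)^{-1}\sum_{i,t}\omega_{it}y_{it}/p_i$ would be unbiased with variance $O(1/(pNT))$ for every $p$.

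\section{Application to Treatment Effect Estimation}\label{sec:treat}

As in \citet{Athey} and \citet{CKL}, we treat missing potential outcomes as missing entries. For $\iota\in\{0,1\}$, let $y_{it}^{(\iota)}=M_{it}^{(\iota)}+\varepsilon_{it}^{(\iota)}$. The treatment indicator is $\Upsilon_{it}$, so that $\omega_{it}^{(1)}=\Upsilon_{it}$ and $\omega_{it}^{(0)}=1-\Upsilon_{it}$. The pairs $(\varepsilon_{it}^{(0)},\varepsilon_{it}^{(1)})$ are independent across cells and independent of $\Upsilon$. The two arms may have different ranks, factors and sampling rates. We estimate $\Gamma=M^{(1)}-M^{(0)}$ by $\widehat\Gamma=\widehat M^{(1)}-\widehat M^{(0)}$, running Algorithm~\ref{alg} on each arm.

\begin{theorem}[Feasible CLT]\label{thm:ate}
Suppose both arms satisfy the assumptions of Theorem~\ref{thm:clt}, either both in case (a) or both in case (b). Then
\[
\big(\widehat\cV_A^{(0)}+\widehat\cV_A^{(1)}\big)^{-1/2}\ip A{\widehat\Gamma-\Gamma}\conD\cN(0,1).
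\]
\end{theorem}

Take $A_{it}=1/(NT)$ and strong factors. Suppose the probability of treatment, given the latent variables and all earlier assignments, stays in $[c_0,1-c_0]$. Then the interval for the overall effect has length of order $(NT)^{-1/2}$ as soon as $T\gg K^3\log N+K\log^2N$. If assignments are independent, treatment may also be rare: for fixed $K$, the expected number of treated periods per unit need only grow faster than $\log N$.

Under staggered adoption, only the control arm satisfies Assumption~\ref{as:dgp}. Conditional on the adoption dates, Theorem~\ref{thm:clt} then applies to averages of untreated means over sets of any shape. These include the event-time averages emphasized by \citet{BF}.

\section{Conclusion}\label{sec:conc}

Averages of a low-rank matrix over groups of any size admit efficient inference without a model for the sampling probabilities. For a fixed number of strong factors, the threshold is of order $\log N$ observations per row. We have not settled dense panels with $T$ between $\log N$ and $\log^2N$. We do not claim that the dependence on $K$ or on weak-factor strength is optimal. The results are asymptotic and rely on independent noise. Serially dependent noise and finite-sample tuning are left open.

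\appendix
\begin{center}{\Large APPENDIX}\end{center}

\section{Preliminaries}

Below, $c$ and $C$ are positive constants that depend only on $c_0,C_0,\mu,\sigma$, and on $c_1$ when \eqref{eq:nondeg} is assumed. We take $N$ large. Put $\pi=\alpha/L$, a lower bound on every fold probability, and $\varrho=\alpha^{-2}\sqrt{KN/p}$. Since $K\psi^2\le\|M\|_F^2$, the assumptions give
\begin{equation}\label{eq:sizes}
\psi\le C_0\sqrt{NT/K},\qquad pT\ge c\Lambda K^3\log N,\qquad\frac{\alpha^2}{2\log N}\le\pi\le\frac1{\log N},
\end{equation}
and
\begin{equation}\label{eq:rho}
\sqrt{K\log N}\,\varrho\le\sqrt{K/\pi}\,\varrho\le2\alpha^{-3}\Lambda^{-1/2}\psi\le2\alpha\psi .
\end{equation}
We use two matrix inequalities.
\begin{enumerate}
\item[(T1)] \citep[Theorem 1.1]{Tropp}. Let $R_k\succeq0$ be independent $n\times n$ matrices with $\sum_k\E R_k=I$ and $\|R_k\|\le b$. Then $\Pr(\|\sum_kR_k-I\|>u)\le2n\exp(-u^2/(3b))$ for $0<u<1$.
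\item[(T2)] \citep[Corollary 3.3, applied to the symmetric dilation]{BvH}. Let $B$ be a fixed zero-one matrix with dimensions at most $N$ and at most $n$ ones in each row and column. If $R$ has independent, centered, uniformly sub-Gaussian entries, then $\E\|B\circ R\|\le C(\sqrt n+\sqrt{\log N})$.
\end{enumerate}

In both cases of Assumption~\ref{as:dgp}, there are i.i.d.\ Bernoulli$(c_0p)$ variables $\xi_{it}\le\omega_{it}$ on the anchor cells, independent of the noise and the folds. To construct them, keep each observed anchor cell with probability $c_0p/q_{it}$, where $q_{it}$ is its conditional observation probability given the preceding indicators.

Call a nonnegative matrix $W$ \emph{regular} if its row sums are at most $2T$, its column sums are at most $2N$, and
\[
(1-\alpha)\|Z\|_{P/p}^2\le\|Z\|_W^2\le(1+\alpha)\|Z\|_{P/p}^2\qquad\text{for all }Z\in\TT.
\]
For regular $W$ and any matrix $Z$, the Cauchy--Schwarz inequality gives
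\begin{equation}\label{eq:sW}
\fs(W\circ Z)\le2\|Z\|_W.
\end{equation}
For a fold $S$, let $\bar W_S=P\circ1_S/(p\pi_S)$. Its entries are at most $1/\pi_S$.

\begin{lemma}\label{lem:reg}
Wpa1, (i) $c\|Z\|_F^2\le\|Z\|_{P/p}^2\le\|Z\|_F^2$ for all $Z\in\TT$, and (ii) $W_*$ and all the $\bar W_S$ are regular.
\end{lemma}

\begin{proof}
(i) The upper bound is immediate. Let $I_0$ be the diagonal indicator matrix of $\cI_0$, let $O_U=U(U'I_0U)^{-1}U'I_0$, and define $O_V$ likewise. Both have norm at most $c_0^{-1/2}$, and $O_UU=U$, $O_VV=V$. For $Z\in\TT$ we have $(I-O_U)Z(I-O_V)'=0$, that is,
\[
Z=O_UZ+(I-O_U)ZO_V'.
\]
The right side involves only anchor cells of $Z$. Hence their sum of squares is at least $c\|Z\|_F^2$, which settles case (a). By incoherence,
\begin{equation}\label{eq:lev}
\|Z\|_\infty^2\le(2\mu K/T)\|Z\|_F^2\qquad(Z\in\TT).
\end{equation}
In case (b), apply (T1) to the quadratic form $\sum\xi_{it}Z_{it}^2$ on $\TT$, normalized by its mean. Here $b\le CK/T$ and $\dim\TT\le N^2$, so wpa1 the form is at least half its mean.

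(ii) In case (b), condition on an $\Omega$ satisfying (i). Each matrix in question has independent entries and mean $P/p$. By (i) and \eqref{eq:lev}, (T1) applies with $u=\alpha$ and $b\le CK/(T\min\{\pi,p\})$. By \eqref{eq:sizes}, $u^2/b\ge c\alpha^4\Lambda\log N\gg\log N$. The row and column sums follow from the scalar Chernoff bound. A union bound over the $2L+3\le N$ folds finishes the proof.
\end{proof}

From now on, except in the proof of Lemma~\ref{lem:nuc}, we condition in case (b) on an $\Omega$ satisfying (i). In both cases the $\omega_{it}$ are then independent with means $P_{it}\le p$.

\section{Convergence rate of the pilot}

The first part of the next proof is a standard argument \citep{NW,Klopp}.

\begin{lemma}\label{lem:nuc}
Wpa1, $\|\widetilde U\|_{2,\infty}\le C\sqrt{K/N}$, $\|\widetilde V\|_{2,\infty}\le C\sqrt{K/T}$, and
\[
\|(I-\widetilde U\widetilde U')M\|_F+\|M(I-\widetilde V\widetilde V')\|_F\le C\alpha\varrho.
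\]
\end{lemma}

\begin{proof}
We treat $\widetilde U$, as the other case is symmetric. Let $M_0$, $\Omega_0$ and $\Xi$ be the restrictions of $M$, $\Omega\circ1_{S_{\rm nuc}}$ and $[\xi_{it}]\circ1_{S_{\rm nuc}}$ to the anchor columns, and restrict $\cE$ likewise. Put $\lambda=\sqrt{pN}$ and $r=7\alpha\varrho/c_0$. Wpa1, each row and column of $\Omega_0$ has at most $2\alpha pN$ ones. By (T2), $\|\Omega_0\circ\cE\|=O_P(\sqrt\alpha\lambda)$, so it is at most $\lambda/2$ wpa1. Define
\[
\mathcal Z=\sup\Big\{\big|\|\Delta\|_\Xi^2-c_0\alpha p\|\Delta\|_F^2\big|:\ \|\Delta\|_\infty\le2C_0,\ \|\Delta\|_*\le4\sqrt{2K}\,r\Big\}.
\]
Symmetrization and contraction \citep[Theorem 4.12]{LT} give $\E\mathcal Z\le C\sqrt Kr\,\E\|\Xi\circ R\|$, where $R$ has independent random signs. By (T2), this is at most $C\sqrt{\alpha K}\,r\lambda$. Thus $\mathcal Z\le\sqrt Kr\lambda$ wpa1.

Suppose these events hold and $\|\widetilde M-M_0\|_F>r$. By convexity, there is a feasible point $M_0+\Delta$ with $\|\Delta\|_F=r$ at which the objective \eqref{eq:nuc} is no larger than at $M_0$. Write $\Delta=\Delta_1+\Delta_2$, where $\Delta_1$ is the projection onto the tangent space at $M_0$. Then $\|\Delta_1\|_*\le\sqrt{2K}r$ and $\|M_0+\Delta_2\|_*=\|M_0\|_*+\|\Delta_2\|_*$. Comparing the objectives gives
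\[
\|\Delta\|_{\Omega_0}^2\le3\lambda\|\Delta_1\|_*-\lambda\|\Delta_2\|_*.
\]
Hence $\|\Delta\|_*\le4\sqrt{2K}r$. Since $\Xi\le\Omega_0$,
\[
7\sqrt Kr\lambda=c_0\alpha pr^2\le\|\Delta\|_{\Omega_0}^2+\mathcal Z\le(3\sqrt2+1)\sqrt Kr\lambda,
\]
a contradiction. So $\|\widetilde M-M_0\|_F\le r=o(\psi)$.

We have $M_0M_0'\succeq c_0MM'$, and therefore $\|\bar\Sigma^{-1}\|\le C/\psi$. Put $U^\sharp=M_0\bar V\bar\Sigma^{-1}$. Then $\|(U^\sharp-\bar U)\bar\Sigma\|_F\le r$, so $\|U^\sharp\|\le2$. Since $U^\sharp=UU'U^\sharp$, its rows lie in the ball of Section~\ref{sec:pilot}. Projections are nonexpansive, so $\|(U^\sharp-\dot U)\bar\Sigma\|_F\le r$. It follows that $\|\dot U-\bar U\|_F=o(1)$, which gives the row bound on $\widetilde U$. It also follows that $\|(I-\widetilde U\widetilde U')M_0\bar V\|_F\le r$. By the Eckart--Young theorem, $\|M_0(I-\bar V\bar V')\|_F\le2r$. Thus $\|(I-\widetilde U\widetilde U')M\|_F\le3r/\sqrt{c_0}$.
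\end{proof}

\begin{lemma}\label{lem:pilot}
Let $D=M-\breve M$. Wpa1,
\begin{equation}\label{eq:D}
\sqrt{K/\pi}\,\|D\|_F+\sqrt N\|D\|_{2,\infty}+\sqrt T\|D'\|_{2,\infty}\le C\alpha\psi.
\end{equation}
\end{lemma}

\begin{proof}
Condition on the folds and the data in $S_{\rm nuc}$, and suppose that Lemma~\ref{lem:nuc} holds and $\bar W=\bar W_{S_{\rm ls}}$ is regular. By \eqref{eq:rho},
\[
\|(I-VV')\widetilde V\|_F=\|(I-\widetilde V\widetilde V')V\|_F\le C\alpha\varrho/\psi\le C\alpha^2,
\]
and likewise for $U$. Let $o_{it}$ indicate the observed cells of $S_{\rm ls}$, and put $\Psi_i=\sum_to_{it}\widetilde V_t\widetilde V_t'$. Let $e_i$ be the $i$th coordinate vector. For a unit vector $a$, the matrix $e_i(VV'\widetilde Va)'$ lies in $\TT$. Since $\bar W_{it}\le1/\alpha$, regularity gives $\|e_i(\widetilde Va)'\|_{\bar W}\ge c-C\alpha^{3/2}$. So $\E\Psi_i\succeq c\alpha pI$. By (T1) with $b\le CK/(\alpha pT)$, wpa1 $\Psi_i\succeq c\alpha pI$ for all $i$.

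Put $E_1=\breve\beta-M\widetilde V$ and $R=M(I-\widetilde V\widetilde V')$. Row $i$ of $E_1$ is $\Psi_i^{-1}\sum_to_{it}\widetilde V_t(R_{it}+\varepsilon_{it})$. Given $\Omega$, each coordinate of the noise part is sub-Gaussian with variance proxy $C/(\alpha p)$. The other part has squared norm at most $C(\alpha p)^{-1}\sum_to_{it}R_{it}^2$. Hence $\|E_1\|_F^2=O_P(\alpha\varrho^2)$.

For the row bound, note that $R=UU'R$, so $\|R\|_{2,\infty}\le C\sqrt{K/N}\alpha\varrho$. Also $\|R\|_\infty\le C\sqrt K$. By Bernstein's inequality, wpa1
\[
\max_i\sum_to_{it}R_{it}^2\le2p\|R\|_{2,\infty}^2+CK\log N.
\]
The noise parts have norm at most $C\sqrt{K\log N/(\alpha p)}$ for all $i$ wpa1. The same argument applies to $E_2=\breve F-M'\widetilde U$. Therefore, wpa1,
\begin{equation}\label{eq:E}
\|E_1\|_F+\|E_2\|_F\le C\varrho,\qquad\sqrt N\|E_1\|_{2,\infty}+\sqrt T\|E_2\|_{2,\infty}\le C\sqrt{K\log N}\,\varrho.
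\end{equation}

Let $\Phi=\widetilde U'M\widetilde V$ and $\breve\Phi=\widetilde U'\breve\beta=\Phi+\widetilde U'E_1$. Then $\|\breve\Phi^{-1}\|\le2/\psi$ and $\|\breve\Phi^{-1}\Phi\|\le2$. Put $U^\flat=U(\widetilde U'U)^{-1}$ and $V^\flat=V(\widetilde V'V)^{-1}$. They have norm at most 2, and their row norms are at most $C\sqrt{K/N}$ and $C\sqrt{K/T}$. The matrix $E_3=(I-U^\flat\widetilde U')E_1$ obeys the bounds on $E_1$ in \eqref{eq:E}. Now
\[
M=U^\flat\Phi V^{\flat\prime},\qquad\breve\beta=U^\flat\breve\Phi+E_3,\qquad\breve F'=\Phi V^{\flat\prime}+E_2',
\]
so $-D=U^\flat E_2'+E_3\breve\Phi^{-1}(\Phi V^{\flat\prime}+E_2')$. This gives $\|D\|_F\le C\varrho$ and bounds the other two terms of \eqref{eq:D} by $C\sqrt{K\log N}\varrho$. Apply \eqref{eq:rho}.
\end{proof}

\section{Key part of the proofs}\label{app:key}

In this section we condition on the folds and on the data in $S_{\rm nuc}\cup S_{\rm ls}$. We assume that \eqref{eq:D} holds and that all the $\bar W_S$ are regular. The data in the other folds remain independent, and $\E W_S=\bar W_S$ for those folds.

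\begin{proposition}\label{prop:key}
There is a $\theta^\star$ satisfying \eqref{eq:exact} such that, for every nonrandom $N\times T$ matrix $B$,
\[
\E\ip B{\widehat Q-Q^\star}^2\le C\alpha\,\fs(B)^2/p .
\]
\end{proposition}

\subsection{Important lemmas}

For $\theta\in\Theta$, let $|\theta|_\infty=\max\{\sqrt N\|\theta^\beta\|_{2,\infty},\sqrt T\|\theta^F\|_{2,\infty}\}$. By \eqref{eq:D}, $\|\breve\Sigma^{-1}\|\le2/\psi$. Define $U^\circ=M\breve V\breve\Sigma^{-1}=\breve U+D\breve V\breve\Sigma^{-1}$ and $V^\circ=M'\breve U\breve\Sigma^{-1}$. Then
\begin{equation}\label{eq:frames}
\sqrt N\|U^\circ-\breve U\|_{2,\infty}+\sqrt T\|V^\circ-\breve V\|_{2,\infty}\le C\alpha.
\end{equation}
So $U^\circ$ and $V^\circ$ have singular values $1+O(\alpha)$, and they span the column spaces of $U$ and $V$. In particular $\|\breve U\|_{2,\infty}\le C\sqrt{K/N}$ and $\|\breve V\|_{2,\infty}\le C\sqrt{K/T}$. With \eqref{eq:sizes}, this yields
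\begin{equation}\label{eq:entry}
|(J\theta)_{it}|\le\frac C\psi\big(\sqrt N\|\theta_i^\beta\|+\sqrt T\|\theta_t^F\|\big),\qquad
|Q(\theta,\phi)_{it}|\le\frac2\psi\|\theta_i^\beta\|\|\phi_t^F\|\le\frac{C\sqrt{NT}}{\psi^2}\|\theta_i^\beta\|\|\phi_t^F\|.
\end{equation}
Let $J_0\theta=\theta^\beta V^{\circ\prime}+U^\circ(\theta^F)'$, whose range is $\TT$. Put $H_0\theta=J_0^*(p^{-1}P\circ J_0\theta)$ and $H_W\theta=J^*(W\circ J\theta)$.

\begin{lemma}\label{lem:coord}
(i) There is a $\theta^\star$ satisfying \eqref{eq:exact} with $|\theta^\star|_\infty+\sqrt{K/\pi}\|\theta^\star\|_F\le C\alpha\psi$. Also $\|D\|_\infty\le C\alpha$.\\
(ii) For regular $W$, we have $\|(J-J_0)\theta\|_W\le C\alpha\|\theta\|_F$, $\|H_W-H_0\|\le C\alpha$ and $H_W\preceq3I$. Both $H_W+\Pi$ and $H_0+\Pi$ have spectrum in $[c,4]$.
\end{lemma}

\begin{proof}
(i) Let $O=V^\circ(\breve V'V^\circ)^{-1}\breve V'$. Then $MO'=M$, $\breve V'O=\breve V'$, $\|O\|\le2$ and $\|O\|_{2,\infty}\le C\sqrt{K/T}$. Set
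\[
\theta^{\star\beta}=D\breve V,\qquad\theta^{\star F}=(I-O)D'\breve U=(O-I)\breve V\breve\Sigma.
\]
Then $\Pi\theta^\star=0$, and
\[
\breve M+J\theta^\star+Q^\star=(\breve U\breve\Sigma+\theta^{\star\beta})\breve\Sigma^{-1}(\breve V\breve\Sigma+\theta^{\star F})'=M\breve V\breve V'O'=MO'=M.
\]
The bound on $\theta^\star$ follows from \eqref{eq:D}. The bound on $D=J\theta^\star+Q^\star$ then follows from \eqref{eq:entry}.

(ii) The first bound follows from \eqref{eq:frames} and uses only the row and column sums of $W$. It therefore also holds with $\|\cdot\|_F$ in place of $\|\cdot\|_W$. Regularity and $\|J\|\le\sqrt2$ now give $\|H_W-H_0\|\le C\alpha$ and $H_0\preceq(2+C\alpha)I$. The map $J$ is an isometry on the kernel of the orthogonal projection $\Pi$, so $\|\theta\|_F\le C(\|J\theta\|_F+\|\Pi\theta\|_F)$. The same then holds for $J_0$. Lemma~\ref{lem:reg}(i) gives the lower spectral bounds.
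\end{proof}

\begin{lemma}\label{lem:mean}
There are constants $C_1$ and $\gamma\in(0,1/4)$ such that the norm $\|\theta\|_\diamond=|\theta|_\infty+C_1\sqrt{K/\pi}\|\theta\|_F$ satisfies, for all $j$,
\[
\|\bar\cL_j\theta\|_\diamond\le(1-4\gamma)\|\theta\|_\diamond,\qquad
\|\bar\cB_j(\theta,\phi)\|_\diamond\le\frac C\psi\|\theta\|_\diamond\|\phi\|_\diamond,\qquad
\|\theta^\star\|_\diamond+\|\bar d_j\|_\diamond\le C\alpha\psi.
\]
Moreover $\|\bar\cL_j\theta\|_F\le(1-4\gamma)\|\theta\|_F$.
\end{lemma}

\begin{proof}
Write $W=\bar W_{S_{h,j}}$. By Lemma~\ref{lem:coord}(ii), $\|\bar\cL_j\theta\|_F\le(1-c)\|\theta\|_F$. The diagonal blocks of $H_W$ are $H_i^\beta=\sum_tW_{it}\breve V_t\breve V_t'$ and $H_t^F=\sum_iW_{it}\breve U_i\breve U_i'$. The diagonal blocks of $\Pi$ have norm at most $CK/T=o(1)$. So $H_i^\beta$ and $H_t^F$ have spectrum in $[c,3]$. In particular, for any numbers $z_t$,
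\begin{equation}\label{eq:row}
\Big\|\sum_tW_{it}z_t\breve V_t\Big\|^2\le3\sum_tW_{it}z_t^2,
\end{equation}
and similarly for columns. We have
\[
(\bar\cL_j\theta)_i^\beta=(I-\tfrac14H_i^\beta)\theta_i^\beta-\tfrac14\sum_tW_{it}(\breve U_i'\theta_t^F)\breve V_t.
\]
By \eqref{eq:row} and $W_{it}\le1/\pi$, the last sum has norm at most $C\sqrt{K/(N\pi)}\|\theta\|_F$. The rows of $(\bar\cL_j\theta)^F$ are handled in the same way. They have an additional term from $\Pi$, of norm at most $C\sqrt{K/T}\|\theta\|_F$. Thus
\[
|\bar\cL_j\theta|_\infty\le(1-c)|\theta|_\infty+C\sqrt{K/\pi}\|\theta\|_F.
\]
Taking $C_1=2C/c$ gives the contraction with $4\gamma=c/2$.

By \eqref{eq:entry}, \eqref{eq:row} and the row and column sums of $W$,
\[
\|\bar\cB_j(\theta,\phi)_i^\beta\|\le C\|\theta_i^\beta\|\,|\phi|_\infty/\psi,\qquad
\|\bar\cB_j(\theta,\phi)_t^F\|\le C\|\phi_t^F\|\,|\theta|_\infty/\psi.
\]
This proves the bilinear bound. The bound on $\theta^\star$ is Lemma~\ref{lem:coord}(i), and the bound on $\bar d_j$ then follows from \eqref{eq:fixed}.
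\end{proof}

For a random $X\in\Theta$, define the seminorms $\nu$ and $\fm$ by
\[
\nu(X)^2=\sup_{\|x\|_F=1}\Var\ip xX,\qquad
\fm(X)^2=\max\Big\{N\max_i\E\|X_i^\beta\|^2,\ T\max_t\E\|X_t^F\|^2\Big\}.
\]
Each row has $K$ coordinates, so $\fm(X)\le|\E X|_\infty+\sqrt{KN}\,\nu(X)$.

\begin{lemma}\label{lem:prod}
If $X$ and $\tilde X$ are independent and $B$ is nonrandom, then
\[
\Var\ip B{Q(X,\tilde X)}\le\frac{4\,\fs(B)^2}{\psi^2}\big\{\nu(X)^2\fm(\tilde X)^2+\nu(\tilde X)^2\fm(X)^2\big\}.
\]
\end{lemma}

\begin{proof}
Given $\tilde X$, the variable equals $\ip{B\tilde X^F\breve\Sigma^{-1}}{X^\beta}$. Its expected conditional variance is at most $4\psi^{-2}\nu(X)^2\E\|B\tilde X^F\|_F^2$. Minkowski's inequality in each row gives $\E\|B\tilde X^F\|_F^2\le\fs(B)^2\fm(\tilde X)^2$. The conditional mean is $\ip{B'(\E X^\beta)\breve\Sigma^{-1}}{\tilde X^F}$, and $\|B'\E X^\beta\|_F\le\fs(B)\fm(X)$. Apply the law of total variance.
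\end{proof}

For $1\le m\le L$, put $b_m=\alpha\psi\sqrt{p\pi_m}$ and
\[
\fn_m(X)=\|\E X\|_\diamond+b_m\nu(X).
\]
By \eqref{eq:rho}, $b_m\ge\frac12\sqrt{Kp}\,\varrho\ge\sqrt{KN}$. Hence $\fm(X)\le\fn_m(X)$.

\begin{lemma}\label{lem:norm}
Let $j\le m$, and let $X$, $\tilde X$ and the data in $S_{h,j}$ be mutually independent. Then
\[
\fn_m(d_j)\le C\alpha\psi,\qquad\fn_m(\cL_jX)\le(1-3\gamma)\fn_m(X),\qquad\fn_m(\cB_j(X,\tilde X))\le\frac C\psi\fn_m(X)\fn_m(\tilde X).
\]
\end{lemma}

\begin{proof}
By independence, the three means are $\bar d_j$, $\bar\cL_j\E X$ and $\bar\cB_j(\E X,\E\tilde X)$. Lemma~\ref{lem:mean} bounds them. It remains to bound $\nu$.

Write $W=\E W_j$. The entries of $W_j$ are independent, with second moments at most $W_{it}/(p\pi_m)$. If $Z$ is a random matrix independent of $W_j$ and $\|x\|_F=1$, then conditioning on $Z$ gives
\begin{equation}\label{eq:samp}
\E\ip x{J^*((W_j-W)\circ Z)}^2\le\frac{\|Jx\|_W^2}{p\pi_m}\max_{i,t}\E Z_{it}^2\le\frac3{p\pi_m}\max_{i,t}\E Z_{it}^2.
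\end{equation}
In the same way, $\nu(d_j)^2\le C(\|D\|_\infty^2+\sigma^2)/(p\pi_m)$. This proves the first claim.

By \eqref{eq:entry} and independence, the entries of $JX$ and $Q(X,\tilde X)$ have $L^2$ norms at most $C\fm(X)/\psi$ and $C\fm(X)\fm(\tilde X)/\psi^2$. So \eqref{eq:samp} gives
\[
b_m\nu\big((\cL_j-\bar\cL_j)X\big)\le C\alpha\fm(X),\qquad
b_m\nu\big((\cB_j-\bar\cB_j)(X,\tilde X)\big)\le C\alpha\fm(X)\fm(\tilde X)/\psi.
\]
Since $\nu(\bar\cL_jX)\le(1-4\gamma)\nu(X)$ and $\alpha\to0$, the second claim follows.

Finally, $\ip x{\bar\cB_j(X,\tilde X)}=-\frac14\ip{W\circ Jx}{Q(X,\tilde X)}$, and $\fs(W\circ Jx)\le C$ by \eqref{eq:sW}. Lemma~\ref{lem:prod} yields $b_m\nu(\bar\cB_j(X,\tilde X))\le C\fn_m(X)\fn_m(\tilde X)/\psi$. This proves the third claim.
\end{proof}

\subsection{Proof of Proposition \ref{prop:key}}

Fix $h$ and put $z=1+\gamma$, so that $z(1-3\gamma)\le1-2\gamma\le1/z$. By induction, $X_{j,k}$ depends only on the folds $j,\dots,k$. Hence the ingredients of each term in \eqref{eq:rec} are mutually independent.

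\medskip\noindent\textbf{Step 1. Geometric decay.} Fix $m\le L$. For $n\le m$, let $a_n$ be the maximum of $\fn_m(X_{j,k})$ over $k\le m$ with $k-j+1=n$. Lemma~\ref{lem:norm} and the triangle inequality give $a_1\le C\alpha\psi$ and
\[
a_n\le(1-3\gamma)a_{n-1}+\frac C\psi\sum_{l=1}^{n-2}a_la_{n-1-l}\qquad(n\ge2).
\]
Let $g_n=\sum_{l\le n}z^la_l$, with $g_0=0$. For a constant $C_2$,
\[
g_n\le C_2\alpha\psi+(1-2\gamma)g_{n-1}+C_2g_{n-1}^2/\psi.
\]
Once $C_2^2\alpha\le\gamma^2$, induction gives $g_n\le C_2\alpha\psi/\gamma$. Thus, uniformly in $m$,
\begin{equation}\label{eq:geo}
\sum_{n\le m}z^na_n\le C\alpha\psi.
\end{equation}

\noindent\textbf{Step 2. Variance of $\widehat\theta_h$.} By \eqref{eq:geo}, $\fn_m(X_{1,m})\le C\alpha\psi z^{-m}$. Since $\pi_m\ge\alpha/m^2$, this gives $\nu(X_{1,m})\le Cmz^{-m}/\sqrt{\alpha p}$. Summing over $m$,
\begin{equation}\label{eq:var}
\fm(\widehat\theta_h)\le C\alpha\psi,\qquad\nu(\widehat\theta_h)\le C/\sqrt{\alpha p}.
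\end{equation}

\noindent\textbf{Step 3. Bias of $\widehat\theta_h$.} Let $R_j=\theta^\star-\sum_{k=j}^L\E X_{j,k}$, so that $R_{L+1}=\theta^\star$. Take expectations in \eqref{eq:rec} and sum over $k$ to get
\[
\theta^\star-R_j=\bar d_j+\bar\cL_j(\theta^\star-R_{j+1})+\sum_{l=j+1}^L\bar\cB_j(\E X_{j+1,l},\theta^\star-R_{l+1}).
\]
Subtracting this from \eqref{eq:fixed} gives
\[
R_j=\bar\cL_jR_{j+1}+\bar\cB_j(R_{j+1},\theta^\star)+\sum_{l=j+1}^L\bar\cB_j(\E X_{j+1,l},R_{l+1}).
\]
We claim that $\|R_j\|_\diamond\le z^{-(L+1-j)}\|\theta^\star\|_\diamond$. This is true for $j=L+1$. Suppose it holds for all indices above $j$. Lemma~\ref{lem:mean} and \eqref{eq:geo} with $m=L$ give
\[
\|R_j\|_\diamond\le\Big(1-4\gamma+C\alpha+\frac C\psi\sum_{l=j+1}^Lz^{l-j}a_{l-j}\Big)z^{-(L-j)}\|\theta^\star\|_\diamond\le(1-2\gamma)z^{-(L-j)}\|\theta^\star\|_\diamond,
\]
which proves the claim. Since $L\ge\alpha^{-1}\log N$,
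\begin{equation}\label{eq:bias}
|\E\widehat\theta_h-\theta^\star|_\infty\le C\alpha\psi N^{-c/\alpha}.
\end{equation}

\noindent\textbf{Step 4. The product.} The estimators $\widehat\theta_1$ and $\widehat\theta_2$ are independent. Lemma~\ref{lem:prod} and \eqref{eq:var} give $\Var\ip B{\widehat Q}\le C\alpha\fs(B)^2/p$. Also $\E\widehat Q=Q(\E\widehat\theta_1,\E\widehat\theta_2)$, so \eqref{eq:entry} and \eqref{eq:bias} give $\|\E\widehat Q-Q^\star\|_\infty\le C\alpha^2N^{-c/\alpha}$. Since $\sum_{i,t}|B_{it}|\le N\fs(B)$ and $\alpha\to0$, the squared bias is also at most $C\alpha\fs(B)^2/p$. \qed

\section{Proofs of the theorems}

\subsection{Proof of Theorem \ref{thm:lin}}

Keep the conditioning of Appendix~\ref{app:key}. Condition also on $W_*$, which is regular wpa1. This does not change the law of $\widehat Q$, or that of the noise on $S_*$. Write $\tau=\tau_A$ and
\[
x=(H_{W_*}+\Pi)^{-1}J^*A,\qquad x_0=(H_0+\Pi)^{-1}J_0^*A.
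\]

\noindent\textbf{Step 1. The weights.} For any $K\times K$ matrix $R$, the element $(\breve UR,-\breve VR')$ is in the kernel of $J$. Pairing it with the equation for $x$ gives $\ip{\breve VR'}{x^F}=0$. So $\Pi x=0$ and $J^*(W_*\circ Jx)=J^*A$. Lemma~\ref{lem:coord}(ii) shows that $\|\cdot\|_{W_*}$ is a norm on $\breve\TT=J(\ker\Pi)$. Hence $\widehat Z$ and $\widehat G$ are unique, $\widehat G=Jx$, and $w=W_*\circ Jx$. The same argument with $(U^\circ R,-V^\circ R')$, together with the invertibility of $\breve V'V^\circ$, gives $\Pi x_0=0$. So $G=J_0x_0/p$.

The normal equations of Step 4 of Algorithm~\ref{alg} give $\ip A{\widehat Z}=\ip w{\widehat Z}=\ip w{Y-\breve M-\widehat Q}$. Substitute \eqref{eq:exact} and use $\ip w{J\theta^\star}=\ip A{J\theta^\star}$. This proves \eqref{eq:decomp}.

\medskip\noindent\textbf{Step 2. The remainder.} We have $\|J_0^*A\|_F\le C\|\PT A\|_F$. By \eqref{eq:frames}, $\|(J-J_0)^*A\|_F\le C\alpha\fs(A)$. Lemma~\ref{lem:coord}(ii) then gives
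\[
\|x\|_F+\|x_0\|_F\le C\sqrt p\,\tau,\qquad\|x-x_0\|_F+\|Jx-J_0x_0\|_{W_*}\le C\alpha\sqrt p\,\tau.
\]
By \eqref{eq:sW}, $\fs(A-w)\le C\sqrt p\,\tau$. Proposition~\ref{prop:key} shows that the last term of \eqref{eq:decomp} is $O_P(\sqrt\alpha\,\tau)$.

\medskip\noindent\textbf{Step 3. The leading term.} By \eqref{eq:G} and Lemma~\ref{lem:reg}(i),
\begin{equation}\label{eq:V}
\cV_A\asymp\|G\|_P^2\asymp p\|G\|_F^2\asymp\|\PT A\|_F^2/p.
\end{equation}
Write $w-\Omega\circ G=w_1+w_2$, where $w_1=W_*\circ(Jx-J_0x_0)$ and $w_2=(pW_*-\Omega)\circ G$. The matrix $w_1$ is supported on $S_*$ and fixed under our conditioning, and
\[
\|w_1\|_F=(p\pi_*)^{-1/2}\|Jx-J_0x_0\|_{W_*}\le C\alpha\tau.
\]
The matrix $w_2$ depends only on $\Omega$ and the folds, so we bound its contribution without conditioning on the pilot. Averaging over the folds gives $\E\|w_2\|_F^2=(\pi_*^{-1}-1)\|G\|_P^2\le C\alpha\tau^2$. Taking second moments over the noise, we obtain
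\begin{equation}\label{eq:wG}
|\ip{w-\Omega\circ G}\cE|+\|(w-\Omega\circ G)\circ\cE\|_F=o_P(\tau).
\end{equation}
This proves the expansion. For the overall mean, $\|\PT A\|_F\le\|A\|_F=(NT)^{-1/2}$ and $\fs(A)^2=2/(NT)$. \qed

\subsection{Proofs of Theorems \ref{thm:clt} and \ref{thm:ate}}

Under \eqref{eq:nondeg}, $\tau_A^2\asymp\cV_A$. By \eqref{eq:lev}, \eqref{eq:V} and \eqref{eq:sizes},
\begin{equation}\label{eq:lyap}
\cV_A^{-2}\sum_{i,t}\E(\omega_{it}G_{it}\varepsilon_{it})^4\le C\|G\|_\infty^2/\cV_A\le CK/(pT)\to0.
\end{equation}
Lyapunov's theorem gives $\cV_A^{-1/2}\ip{\Omega\circ G}\cE\conD\cN(0,1)$. Chebyshev's inequality gives $\|\Omega\circ G\circ\cE\|_F^2/\cV_A\to1$ in probability. Next, $\widehat\cV_A^{1/2}=\|w\circ(\cE+D)\|_F$, and $\|w\circ D\|_F\le\|w\|_F\|D\|_\infty\le C\alpha\tau_A$ wpa1. With \eqref{eq:wG}, this shows $\widehat\cV_A/\cV_A\to1$. Theorem~\ref{thm:lin} completes the proof of Theorem~\ref{thm:clt}.

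For Theorem~\ref{thm:ate}, apply Theorem~\ref{thm:lin} to each arm. The leading term is
\[
\sum_{i,t}\big\{\Upsilon_{it}G_{it}^{(1)}\varepsilon_{it}^{(1)}-(1-\Upsilon_{it})G_{it}^{(0)}\varepsilon_{it}^{(0)}\big\}.
\]
The summands are centered and independent, conditionally on $\Upsilon$ in case (b). At most one part of each summand is nonzero, so second and fourth moments add across the arms. Lyapunov's condition follows from \eqref{eq:lyap}, and both variance estimators are consistent. \qed

\subsection{Proof of Theorem \ref{thm:eff}}

Let $Z=\sigma^2\cV_A^{-1/2}G$. By \eqref{eq:G}, \eqref{eq:V} and \eqref{eq:lyap},
\[
\|Z\|_P^2=\sigma^2,\qquad\ip AZ=\cV_A^{1/2},\qquad\|Z\|_F\le C/\sqrt p,\qquad\|Z\|_\infty\to0.
\]
Write $Z=Z_1V'+UZ_2'$ with $V'Z_2=0$. For fixed $u\in\mathbb R$, consider
\[
M_u=(U\Sigma+uZ_1)\Sigma^{-1}(V\Sigma+uZ_2)'=M+uZ+u^2R,\qquad\|R\|_F\le C/(p\psi).
\]
Since $p\psi\to\infty$, for any finite set of values $u$ there is a $b$ such that eventually all the $M_u$ lie in $\mathcal M_b$. Also $\|R\|_P\le C/(\sqrt p\psi)\to0$, and $\|Z\|_\Omega^2\to\sigma^2$ in probability. Hence the log likelihood ratio of $M_u$ to $M$, with $P$ held fixed, is
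\[
u\,\cV_A^{-1/2}\ip{\Omega\circ G}\cE-u^2/2+o_P(1).
\]
So the submodel is locally asymptotically normal with unit information. Because $\|A\|_F\le\sqrt T\fs(A)$, we have $\cV_A^{-1/2}|\ip AR|\le C\sqrt{T/(p\psi^2)}\to0$. Therefore $\cV_A^{-1/2}\ip A{M_u-M}\to u$. The local asymptotic minimax theorem \citep[Theorem 3.11.5]{VW} bounds the limiting risk below by the minimax risk of estimating $u$ from one $\cN(u,1)$ draw. That risk is $\E\ell(|\cN(0,1)|)$. \qed

\subsection{Proof of Theorem \ref{thm:low}}

Let $q=\lceil(\zeta/3)\log N\rceil$ and $c_\zeta=\zeta e^{-6/\zeta}/(6e)$. For $0\le j\le q$, set
\[
x_j=\frac{p(q+j)}{2q}\in[p/2,p],\qquad v_j=\frac{(-1)^j}{\kappa(q+j)}\binom qj,
\]
where $\kappa\le2^q/q$ is chosen so that $\sum_j|v_j|=1$. A finite difference of order $q$ annihilates polynomials of lower degree, so
\begin{equation}\label{eq:mom}
\sum_jv_jx_j^k=0\qquad(1\le k\le q).
\end{equation}
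On the other hand,
\[
\delta:=\sum_jv_j=\frac1\kappa\int_0^1u^{q-1}(1-u)^q\,du=\frac1{\kappa q\binom{2q}q}\ge8^{-q}\ge\frac{N^{-0.7\zeta}}8.
\]

Define two priors on $\mathcal C$. Under both, each row independently draws an index $j$ with probability $|v_j|$ and sets $p_i=x_j$. Under the first, $\beta_i=2$ for even $j$ and $\beta_i=1$ for odd $j$. Under the second, these two values are exchanged. The prior means of $\beta_i$ differ by $\delta$.

Let $\eta_*$ be the point mass at ``missing'', and let $\eta_\beta=\cN(\beta,1)$. Given $(p_i,\beta_i)=(x,\beta)$, the observed row has law
\[
\big(\eta_*+x(\eta_\beta-\eta_*)\big)^{\otimes T}=\sum_{k=0}^Tx^k\rho_{k,\beta}.
\]
The signed measure $\rho_{k,\beta}$ has total variation norm at most $2^k\binom Tk$, and $\rho_{0,\beta}$ does not depend on $\beta$. The two marginal laws of a row differ by
\[
\sum_k\Big(\sum_jv_jx_j^k\Big)(\rho_{k,2}-\rho_{k,1}).
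\]
The term $k=0$ vanishes, and by \eqref{eq:mom} so do the terms $1\le k\le q$. The rest has total variation norm at most
\[
2\sum_{k>q}(2epT/k)^k\le2\sum_{k>q}e^{-6k/\zeta}\le4N^{-2}.
\]
So the laws of the full data under the two priors are within $4/N$ in total variation. The two error probabilities of any test therefore sum to at least $1-o(1)$.

Under either prior, $N^{-1}\sum_i\beta_i$ is within $\delta/4$ of its mean wpa1, because $\delta\gg N^{-1/2}$. Also $N^{-\zeta}\le\delta/4$ for large $N$. Comparing $\widehat a$ with the midpoint of the two means gives a test. Outside an event of vanishing probability, this test is correct whenever the estimation error is below $N^{-\zeta}$. Hence, under one of the priors, the error is at least $N^{-\zeta}$ with probability at least $1/2-o(1)$. \qed

\end{document}
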